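\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\vep}{\varepsilon}

\title[Skeletons of maps with mostly contracting center]
{A short proof of the skeleton theorem for maps with mostly contracting center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolgopyat, Viana and Yang that the physical measures of a
diffeomorphism with mostly contracting center, with their supports and basins, are described by a
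finite set of saddles. The proof starts from the definition of mostly contracting center and from
the classical properties of the unstable foliation. It does not use Pesin theory, Katok's closing
lemma or the structure theory of Gibbs $u$-states. Existence and finiteness of physical measures
are obtained along the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Bonatti, Viana~\cite{BV00} singled out the partially hyperbolic diffeomorphisms with mostly
contracting center, and showed that finitely many physical measures account for almost all of their
orbits. Dolgopyat~\cite{Dol00} studied the mixing of these measures, and Viana, Yang~\cite{VY13}
proved that their supports are disjoint and split into minimal sets of the unstable foliation.
Then Dolgopyat, Viana, Yang~\cite{DVY16} found that the whole picture can be read from finitely
many periodic points, which they called a skeleton. This is the main theorem of their paper, and
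the basis for its results on perturbations, which we do not revisit.

The deduction in \cite{DVY16} is brief, but it rests on five substantial results:
the theorem of \cite{BV00}; the description of the supports in \cite{VY13};
the closing lemma of Katok~\cite{Ka80}; the stable manifolds of Pesin~\cite{Pes76} and their
absolute continuity; and the theory of Gibbs $u$-states, including the theorem on time averages of
almost every point in an unstable leaf \cite[Chapter~11]{BDV05}.
Later work has widened the scope of the theorem by means of further tools.
Hua, Yang, Yang~\cite{HYY} treated nearby $C^1$ generic maps, using entropy along the unstable
foliation. Mi, Cao~\cite{MC} proved the correspondence between saddles and supports when the center
also has a mostly expanding part, using Pesin blocks and the Liao--Gan shadowing lemma.

Our purpose is to prove the theorem directly, assuming none of these results.

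\subsection{Definitions and statement}

Let $M$ be a closed Riemannian manifold and $f:M\to M$ be a $C^{1+\vep}$ diffeomorphism.
We assume that $f$ is \emph{partially hyperbolic}: it preserves a non-trivial continuous splitting
$TM=E^{cs}\oplus E^u$, where $E^u$ is uniformly expanded and dominates $E^{cs}$.
Then $E^u$ is tangent to an invariant foliation $\cF^u$. A \emph{$u$-disk} is a disk of
dimension $\dim E^u$ embedded in a leaf, and a set is \emph{$u$-saturated} if it is a union of
leaves. One says that $f$ has \emph{mostly contracting center} if the function
$$
\lambda(x)=\limsup_{n\to\infty}\frac 1n\log\|Df^n\mid E^{cs}(x)\|
$$
is negative on a subset of positive Lebesgue measure of every $u$-disk.

The \emph{basin} $B(\mu)$ of an invariant probability $\mu$ consists of the points $x$ such that
$\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu$ in the weak$^*$ topology. The measure is
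\emph{physical} if $B(\mu)$ has positive volume. Its \emph{essential basin} $B_{ess}(\mu)$ is formed
by the Lebesgue density points of $B(\mu)$.

Throughout, \emph{saddle} means a hyperbolic periodic point of maximum index, that is, with stable
manifold of dimension $\dim E^{cs}$. The \emph{homoclinic class} $H(p)$ of a saddle is the closure of
the set of transverse intersections of $W^s(\Orb(p))$ with $W^u(\Orb(p))$.
A finite set of saddles $\cS=\{p_1,\dots,p_k\}$ is a \emph{skeleton} if
\begin{itemize}
\item[(i)] every leaf of $\cF^u$ has a transverse intersection with some $W^s(\Orb(p_i))$;
\item[(ii)] $W^u(\Orb(p_i))$ and $W^s(\Orb(p_j))$ are disjoint when $i\neq j$.
\end{itemize}

\begin{main}[Dolgopyat, Viana, Yang~\cite{DVY16}]\label{t.main}
Every $C^{1+\vep}$ diffeomorphism $f$ with mostly contracting center has a skeleton.
Given any skeleton $\{p_1,\dots,p_k\}$, the map $f$ has exactly $k$ physical measures.
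Their supports are pairwise disjoint, and they may be numbered $\mu_1,\dots,\mu_k$ so that
\begin{enumerate}
\item $\supp\mu_i=\overline{W^u(\Orb(p_i))}=H(p_i)$, and this set has finitely many connected
components, in each of which every unstable leaf is dense;
\item $\overline{B_{ess}(\mu_i)}=\overline{W^s(\Orb(p_i))}$.
\end{enumerate}
\end{main}

The proof also shows that the basins cover almost all of $M$, and so it recovers the theorem of
Bonatti, Viana in this setting.

\subsection{The method and its sources}

We construct the supports first and the measures afterwards. Call \emph{minimal lamination} a
non-empty, compact, invariant, $u$-saturated set which has no proper subset with these properties.
Such sets exist by Zorn's lemma, and they are disjoint by definition. It is enough to study one
well chosen $u$-disk in each of them, because an open, invariant, $u$-saturated set that meets every
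minimal lamination must be the whole manifold.

Two estimates do the work. The first (Lemma~\ref{l.fubini}) is an application of Fubini's theorem
inside a leaf. It provides the disk, and it also shows that the basins have full volume.
The second (Lemma~\ref{l.shadow}) finds, in each leaf passing near a contracting orbit, a point
asymptotic to that orbit. It yields the saddle, as well as a lower bound for the measure of the
basin in nearby leaves. The only stable manifolds that occur are those of periodic points.
Besides the properties (U1)--(U3) of $\cF^u$ stated below, we use only textbook results, such as the
ergodic theorems of Birkhoff and Kingman and the fixed point theorem of Brouwer.

Several ideas are borrowed. The measure in Corollary~\ref{c.disk} is that of Pesin,
Sinai~\cite{PS82}, and the idea of applying the hypothesis to a disk of typical points comes from
\cite{BV00}. Corollary~\ref{c.full} is a variant of a density argument of Bowen, Ruelle~\cite{BR75}.
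The passage to products of norms in Lemma~\ref{l.regular} is standard; see Abdenur, Bonatti,
Crovisier~\cite{ABC11}. Lemma~\ref{l.shadow} is modeled on the proof of the shadowing lemma in
Bowen~\cite{Bow75}. Lemma~\ref{l.thick} is a one-sided form of the absolute continuity argument of
Anosov, Sinai~\cite{AS67}, and pairing nearby $u$-disks along contracting orbits is also the basic
step of the coupling in \cite{Dol00}. Brouwer's theorem has been used before to find a periodic
unstable leaf, and then a periodic point in it, for instance by Gan, Shi~\cite{GS}.
Minimal laminations play a central role in Crovisier, Potrie, Sambarino~\cite{CPS20}.
Our contribution is to show that these elementary forms of the classical arguments suffice for the
full theorem.

\section{Volume along unstable leaves}

None of the notions above depends on the metric. So we may assume that there is $\sigma>1$ with
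$\|Df\,v\|\ge\sigma\|v\|$ for all $v\in E^u$. Let $d$ be the distance on $M$. Let $d^u$ and $m$ be
the distance and the volume along the leaves, and $\cF^u_r(x)$ be the open $d^u$-ball of radius $r$
around $x$. Put $J_n(x)=|\det (Df^n\mid E^u(x))|$. The following facts hold for every $C^{1+\vep}$
partially hyperbolic diffeomorphism; see \cite{BP74,HPS77,Pes04}.
\begin{itemize}
\item[(U1)] The leaves are complete, and their compact parts vary continuously with the point in the
$C^1$ topology. In particular, for each $r$ the volume $m(\cF^u_r(x))$ is bounded away from $0$ and
$\infty$, and $d^u\le 2d$ whenever $d^u$ is small enough.
\item[(U2)] The bundle $E^u$ is H\"older continuous, and hence so is each $\log J_n$.
\item[(U3)] A Borel set $A\subset M$ has zero volume if and only if $m(A\cap\cF^u(x))=0$ for
volume almost every $x$.
\end{itemize}
Since $f^{-1}$ contracts $d^u$ by a factor $\sigma^{-1}$, property (U2) gives the usual distortion
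bound: for every $r>0$ there is $K_r$ such that, for all $n\ge0$,
\begin{equation}\label{eq.distortion}
J_n(w)\le K_r J_n(x)\quad\text{whenever } d^u(f^nx,f^nw)<r.
\end{equation}
For a bounded Borel function $\varphi$ on $M$, define
$P_r\varphi(x)=\int_{\cF^u_r(x)}\varphi\,dm$.

\begin{lemma}\label{l.fubini}
For every $r>0$ there is $K$ such that, for every compact subset $Q$ of a leaf and every Borel
function $\varphi:M\to[0,1]$,
$$
\int_Q (P_r\varphi)\circ f^n\,dm\le K\int_Q\varphi\circ f^n\,dm+o(1)\quad\text{as } n\to\infty.
$$
\end{lemma}

\begin{proof}
Write $x\sim w$ if $d^u(f^nx,f^nw)<r$. By a change of variables and \eqref{eq.distortion},
$$
P_r\varphi(f^nx)\le K_r J_n(x)\int_{\{w:\,x\sim w\}}\varphi(f^nw)\,dm(w).
$$
Integrate over $x\in Q$ and exchange the integrals. Only points $w$ in the
$r\sigma^{-n}$-neighborhood $Q_n$ of $Q$ in its leaf contribute, and for each of them
$$
\int_{\{x:\,x\sim w\}}J_n(x)\,dm(x)=m(\cF^u_r(f^nw)),
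$$
which is uniformly bounded. This gives the upper bound $K\int_{Q_n}\varphi\circ f^n\,dm$.
Finally, $m(Q_n\setminus Q)\to0$ because $Q$ is compact.
\end{proof}

We say that a Borel set $A$ is \emph{thick} at $x$ if there are $r,c>0$ such that
$m(A\cap\cF^u_r(z))\ge c$ for every $z$ in a neighborhood of $x$ in $M$. The set $T(A)$ of such
points is open. It is $u$-saturated, by (U1), since we are free to increase $r$.
It is invariant if $A$ is, since $f^{\pm1}$ change $d^u$ and $m$ by bounded factors.

\begin{corollary}\label{c.full}
An invariant Borel set $A$ with $T(A)=M$ has full volume.
\end{corollary}

\begin{proof}
By compactness, there are $r,c>0$ such that $P_r1_A\ge c$ everywhere. If $Q$ is a compact subset of
a leaf and is disjoint from $A$, then Lemma~\ref{l.fubini} gives $c\,m(Q)\le o(1)$.
So $M\setminus A$ has measure zero in every leaf, and (U3) applies.
\end{proof}

\begin{corollary}\label{c.disk}
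Let $R$ be a Borel set of full measure for every invariant probability. Then every minimal
lamination $\Lambda$ contains a $u$-disk $D$ with $m(D\setminus R)=0$.
\end{corollary}

\begin{proof}
Take a compact $u$-disk $Q\subset\Lambda$, and let $\nu$ be an accumulation point of the measures
$\frac{1}{n\,m(Q)}\sum_{j=0}^{n-1}f^j_*(m\mid Q)$. This is an invariant probability on $\Lambda$.
If $\varphi:M\to[0,1]$ is continuous then $P_1\varphi$ is lower semi-continuous, by (U1), and so
Lemma~\ref{l.fubini} yields
$$
\int P_1\varphi\,d\nu\le K\int\varphi\,d\nu.
$$
Each side is the integral of $\varphi$ with respect to a finite Borel measure, so the inequality
extends to Borel functions $\varphi\ge0$. For $\varphi=1_{M\setminus R}$ it says that
$m(\cF^u_1(x)\setminus R)=0$ for $\nu$-almost every $x$.
\end{proof}

\section{Contracting orbits}

Let $\pi_x:T_xM\to E^{cs}(x)$ be the projection along $E^u(x)$, and let
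$a_n(x)=\|Df^n(x)\circ\pi_x\|$. These functions are continuous and positive, and they lie between
$\|Df^n\mid E^{cs}\|$ and a fixed multiple of it. Since $\pi$ commutes with $Df$, we have
$a_{n+k}\le (a_k\circ f^n)\,a_n$. For integers $N,C\ge1$ and $0<\theta<1$, consider the compact set
$$
\Gamma(N,C,\theta)=\Big\{x\in M:\ \prod_{j=0}^{n-1}a_N(f^{jN}x)\le C\theta^n
\text{ for all } n\ge1\Big\}.
$$

\subsection{Regular points}

We call a point $x$ \emph{regular} if
\begin{itemize}
\item[(a)] $x$ is recurrent for $f^N$, for every $N\ge1$;
\item[(b)] the averages $\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$ and
$\frac1n\sum_{j=0}^{n-1}\delta_{f^{-j}(x)}$ converge to the same measure $\mu_x$, and
$x\in\supp\mu_x$;
\item[(c)] either $\lambda(x)\ge0$, or $x\in\Gamma(N,C,1/16)$ for some $N$ and $C$.
\end{itemize}

\begin{lemma}\label{l.regular}
The Borel set of regular points has full measure for every invariant probability $\nu$.
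\end{lemma}

\begin{proof}
By ergodic decomposition we may take $\nu$ to be ergodic. Then (a) and (b) hold almost everywhere,
by the theorems of Poincar\'e and Birkhoff. For (c), let $A_N$ be the Birkhoff average of
$\frac1N\log a_N$ under $f^N$. By Kingman's theorem, $\frac1n\log a_n\to\lambda$ almost everywhere
and in $L^1(\nu)$. Hence $A_N\ge\lambda$ almost everywhere, by submultiplicativity, while
$$
\int A_N\,d\nu=\int\frac1N\log a_N\,d\nu\to\int\lambda\,d\nu.
$$
Thus $A_N\to\lambda$ in $L^1(\nu)$, and almost everywhere along a subsequence. So, for almost every
$x$ with $\lambda(x)<0$ there is $N$ such that $NA_N(x)<-\log16$. This implies that
$x\in\Gamma(N,C,1/16)$ for some $C$.
\end{proof}

\subsection{Asymptotic points in nearby leaves}

For the rest of this section, fix $N$ and $C$ and write $g=f^N$, $a=a_N$ and
$\Gamma=\Gamma(N,C,1/4)$.

\begin{lemma}\label{l.shadow}
There are $\delta>0$, $L\ge1$ and a continuous map $(x,z)\mapsto h(x,z)\in\cF^u(z)$, defined for
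$x\in\Gamma$ and $d(x,z)\le\delta$, such that for all $n\ge0$
$$
d^u(z,h(x,z))\le L\,d(x,z)\quad\text{and}\quad d(g^nx,g^nh(x,z))\le L\,2^{-n}d(x,z).
$$
\end{lemma}

\begin{proof}
Let $x\in M$ and $y=\exp_xv$, with $v$ small. In the chart $\exp_x$, the local leaf through $y$ is
the graph of a $C^1$ map from a ball of fixed size around $0$ in $E^u(x)$ to $E^{cs}(x)$.
Let $[x,y]\in M$ be the point of this graph over $0$. It depends continuously on $(x,y)$.
Since $E^u$ is continuous, the slope of the graph between $y$ and $[x,y]$ tends to zero with $v$.
So, uniformly in $x$,
$$
\exp_x^{-1}[x,y]=\pi_xv+o(\|v\|)\quad\text{and}\quad d^u(y,[x,y])=O(\|v\|).
$$
Apply this to the pair $gx$, $gz$, for which $v=Dg(x)\exp_x^{-1}z+o(d(x,z))$. As $\min a>0$, we find
$\delta_0,L_0>0$ such that $d(x,z)\le\delta_0$ implies
\begin{equation}\label{eq.step}
d(gx,[gx,gz])\le 2a(x)\,d(x,z)\quad\text{and}\quad d^u(gz,[gx,gz])\le L_0\,d(x,z).
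\end{equation}

Now let $x\in\Gamma$ and $d(x,z)\le\delta=\delta_0/C$. Put $z_0=z$ and $z_{n+1}=[g^{n+1}x,gz_n]$.
By \eqref{eq.step} and induction, these points are well defined and
\begin{equation}\label{eq.zn}
d(g^nx,z_n)\le d(x,z)\prod_{j=0}^{n-1}2a(g^jx)\le C\,2^{-n}d(x,z)\le\delta_0.
\end{equation}
The points $y_k=g^{-k}z_k$ lie in $\cF^u(z)$. Since $g^{-1}$ contracts the leaves,
$$
d^u(g^ny_k,g^ny_{k+1})\le d^u(gz_k,z_{k+1})\le L_0C\,2^{-k}d(x,z)\quad\text{for }0\le n\le k.
$$
Taking $n=0$, we see that $y_k$ converges, uniformly in $(x,z)$, to some $h(x,z)\in\cF^u(z)$.
Summing over $k\ge n$, we get $d^u(z_n,g^nh(x,z))\le2L_0C\,2^{-n}d(x,z)$.
In view of \eqref{eq.zn}, the lemma holds with $L=(2L_0+1)C$.
\end{proof}

The first consequence is the existence of saddles:

\begin{lemma}\label{l.closing}
If $x\in\Gamma(N,C,1/16)$ is recurrent for $g$, then $\cF^u(x)$ meets the stable manifold of some
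saddle.
\end{lemma}

\begin{proof}
Take $0<r\le\delta/(3L)$ so small that the closed ball $V\subset M$ of radius $r$ around $x$ is a
topological disk, and that $a(w)\le2a(w')$ whenever $d(w,w')\le3Lr$. Choose $n$ such that
$d(g^nx,x)\le r/2$, $2^n\ge2L+C$ and $\sigma^n\ge2$.

By Lemma~\ref{l.shadow}, the continuous map $z\mapsto g^nh(x,z)$ sends $V$ into itself.
Brouwer's theorem gives $z\in V$ such that $z=g^ny$, where $y=h(x,z)$. Then $g^{-n}$ maps the leaf
$\cF^u(z)$ to itself, contracts it by a factor at most $1/2$, and moves $z$ by at most $Lr$.
So it has a fixed point $p$ with $d^u(p,z)\le2Lr$. For $0\le j\le n$,
$$
d(g^jp,g^jx)\le d^u(g^np,g^ny)+d(g^jy,g^jx)\le3Lr.
$$
Therefore $\prod_{j=0}^{k-1}a(g^jp)\le C\,8^{-k}$ for $1\le k\le n$. For $k=n$ this is at most
$4^{-n}$. Since $g^np=p$, it follows that $p$ is a saddle and that $p\in\Gamma$.
As $d(p,x)\le\delta$, the point $h(p,x)$ is defined, and it belongs to $\cF^u(x)\cap W^s(p)$.
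\end{proof}

The second consequence is that basins spread to nearby leaves:

\begin{lemma}\label{l.thick}
Let $\mu$ be an invariant probability and $D$ be a $u$-disk such that
$m(D\cap\Gamma\cap B(\mu))>0$. Then $B(\mu)$ is thick at some point of $D$.
\end{lemma}

\begin{proof}
By (U1), there is $0<\rho<1$ such that
\begin{equation}\label{eq.rho}
d^u(gx,gx')\le2d(gx,gx')\quad\text{whenever }d^u(x,x')\le\rho.
\end{equation}
Let $r=\min\{\delta,\rho/(8L)\}$. Take a compact set $Q\subset D\cap\Gamma\cap B(\mu)$ with $m(Q)>0$
and $d^u$-diameter at most $r/2$. Given any $z\in M$ with $d(z,Q)<r/2$, write $h(x)=h(x,z)$ for
$x\in Q$. The orbits of $x$ and $h(x)$ are asymptotic, so $Q'=h(Q)$ is a compact subset of
$B(\mu)\cap\cF^u_1(z)$. It suffices to bound $m(Q')$ from below, independently of $z$.

Fix $n$ and let $J=J_{nN}$. For $x\in Q$ and $w\in\cF^u(z)$, write $x\sim w$ if
$d^u(g^nh(x),g^nw)<\rho/8$. Since $d(g^jx,g^jh(x))\le2^{-j}\rho/8$ for all $j\ge0$, property (U2)
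bounds the ratio $J(h(x))/J(x)$. Together with \eqref{eq.distortion}, this gives $K$, independent
of $n$ and $z$, such that $J(w)\le KJ(x)$ whenever $x\sim w$. Hence, for every $x\in Q$,
\begin{equation}\label{eq.lower}
c_1:=\inf_{y\in M} m(\cF^u_{\rho/8}(y))\le\int_{\{w:\,x\sim w\}}J(w)\,dm(w)
\le KJ(x)\,m\{w:x\sim w\}.
\end{equation}

If $x\sim w$ and $x'\sim w$, then $d(g^jx,g^jx')\le\rho/8+\rho/4+\rho/8=\rho/2$ for $0\le j\le n$.
By \eqref{eq.rho} and induction on $j$, it follows that $d^u(g^nx,g^nx')\le\rho$. So, for every $w$,
\begin{equation}\label{eq.upper}
\int_{\{x:\,x\sim w\}}J(x)\,dm(x)=m\big(g^n\{x:x\sim w\}\big)\le c_2:=\sup_{y\in M} m(\cF^u_1(y)).
\end{equation}
Integrate \eqref{eq.lower} over $Q$, exchange the integrals and use \eqref{eq.upper}. We obtain
$c_1m(Q)\le Kc_2\,m(Q'_n)$, where $Q'_n$ is the $\sigma^{-n}$-neighborhood of $Q'$ in its leaf.
Letting $n\to\infty$, we conclude that $m(Q')\ge c_1m(Q)/(Kc_2)$.
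\end{proof}

\section{Geometric structure of minimal laminations}

From now on $f$ has mostly contracting center. This hypothesis is used just once, in the next proof.

\subsection{Construction of saddles and measures}

\begin{proposition}\label{p.local}
Every minimal lamination $\Lambda$ contains a saddle, and is the support of an invariant probability
$\mu_\Lambda$ whose basin is thick at some point of $\Lambda$.
\end{proposition}

\begin{proof}
By Corollary~\ref{c.disk} and Lemma~\ref{l.regular}, there is a $u$-disk $D\subset\Lambda$ in which
almost every point is regular. The backward orbits of all points of $D$ are asymptotic, so $\mu_x$ is
the same measure $\mu_\Lambda$ for every regular $x\in D$. Thus almost every point of $D$ is in
$B(\mu_\Lambda)$, and $D\subset\supp\mu_\Lambda\subset\Lambda$.

The points whose whole leaf lies in $\supp\mu_\Lambda$ form a compact, invariant, $u$-saturated set.
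It contains the $\omega$-limit set of any interior point $x$ of $D$, because $f^n(D)$ contains
$d^u$-balls around $f^nx$ whose radii go to infinity. By minimality, $\supp\mu_\Lambda=\Lambda$.

By hypothesis, $\lambda<0$ on a subset of $D$ with positive measure. So, by condition (c), there are
$N$ and $C$ such that $m(D\cap\Gamma(N,C,1/16))>0$. Lemma~\ref{l.thick} shows that $B(\mu_\Lambda)$ is
thick at some point of $D$. Lemma~\ref{l.closing}, applied to a regular point in this intersection,
gives a saddle whose stable manifold meets $\Lambda$. That saddle belongs to $\Lambda$, which is
closed and invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Every non-empty, compact, invariant, $u$-saturated set contains a minimal lamination, by Zorn's lemma.
Passing to complements, we get:
\begin{itemize}
\item[($*$)] An open, invariant, $u$-saturated set contains every minimal lamination that it meets.
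If it meets all of them, it is the whole of $M$.
\end{itemize}

Let $p$ be a saddle. Then $W^u(p)=\cF^u(p)$, since the leaf is contained in $W^u(p)$, has the same
dimension, and is invariant under an iterate of $f$. Moreover, $W^s(p)$ is everywhere transverse to
$E^u$: near $p$ by continuity, and elsewhere by invariance. So the invariant $u$-saturated set
$$
G(p)=\{x\in M:\cF^u(x)\cap W^s(\Orb(p))\neq\emptyset\}
$$
is open. Observe that a minimal lamination meets $G(p)$ if and only if it contains $p$.

\begin{proposition}\label{p.count}
There are finitely many minimal laminations, and they are pairwise disjoint. The skeletons are
precisely the sets obtained by choosing one saddle in each of them. The physical measures are precisely
the measures $\mu_\Lambda$, and the union of their basins has full volume.
\end{proposition}

\begin{proof}
Disjointness is immediate from minimality. Choose a saddle $p_\Lambda$ in each minimal lamination
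$\Lambda$. By ($*$), the open sets $G(p_\Lambda)$ cover $M$. No proper subfamily does, because
$\Lambda$ meets only $G(p_\Lambda)$. So the family is finite, by compactness. The points $p_\Lambda$
satisfy (i) because the sets $G(p_\Lambda)$ cover $M$. They satisfy (ii) because
$W^u(\Orb(p_\Lambda))$ is contained in $\Lambda$.

Conversely, let $\cS$ be a skeleton. By (i), each minimal lamination meets $G(p)$ for some $p\in\cS$,
and so contains $p$. Thus $\cS$ contains a skeleton $\cS'$ of the type just constructed.
If there were a point $q\in\cS\setminus\cS'$, then $W^u(q)=\cF^u(q)$ would meet $W^s(\Orb(p))$ for
some $p\in\cS'$, contradicting (ii). So $\cS=\cS'$.

Each $B(\mu_\Lambda)$ is thick somewhere, so it has positive volume by (U3). If $A$ is the union of
these basins, then $T(A)=M$ by ($*$), and $A$ has full volume by Corollary~\ref{c.full}.
Basins of distinct measures are disjoint, so there is no other physical measure.
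\end{proof}

It remains to identify the supports and the basins:

\begin{proposition}\label{p.geometry}
Let $p$ be any saddle in a minimal lamination $\Lambda$, and let $\mu=\mu_\Lambda$. Then
\begin{itemize}
\item[(a)] $\Lambda=\overline{W^u(\Orb(p))}=H(p)$;
\item[(b)] $\Lambda$ has finitely many connected components, and every leaf in $\Lambda$ is dense in
its component;
\item[(c)] $\overline{B_{ess}(\mu)}=\overline{B(\mu)}=\overline{W^s(\Orb(p))}$.
\end{itemize}
\end{proposition}

\begin{proof}
By ($*$), we have $\Lambda\subset G(p)$. By transversality and compactness, there are $r>0$, a
neighborhood $V$ of $\Lambda$, and a finite union $W$ of compact disks in $W^s(\Orb(p))$ such that
\begin{equation}\label{eq.meet}
\cF^u_r(x)\cap W\neq\emptyset\quad\text{for every }x\in V.
\end{equation}
Iterating backwards, we see that
\begin{equation}\label{eq.pullback}
\cF^u_{r\sigma^{-n}}(x)\cap W^s(\Orb(p))\neq\emptyset\quad\text{whenever $n\ge0$ and }f^nx\in V.
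\end{equation}

The first equality in (a) holds by minimality. By \eqref{eq.pullback}, the points of $W^s(\Orb(p))$
are dense in $W^u(\Orb(p))$. All these intersections are transverse, and this gives the second equality.

By (a), the set $\Lambda$ is the union of the finitely many connected, compact, $u$-saturated sets
$X_j=\overline{\cF^u(f^jp)}$. Since $f$ permutes them cyclically, none of them is properly contained
in another. Let $x\in X_i$. Applying \eqref{eq.meet} to $f^{-n}x$, we find that $\cF^u(x)$ meets
$f^n(W)$ for every $n\ge0$. These sets approach $\Orb(p)$ uniformly, so $\overline{\cF^u(x)}$ contains
some $f^jp$. Then $X_j\subset\overline{\cF^u(x)}\subset X_i$, and the three sets must coincide.
Thus every leaf in $X_i$ is dense in $X_i$. In particular, any two of the sets $X_i$ are equal or
disjoint. This proves (b).

It is clear that $B_{ess}(\mu)\subset\overline{B(\mu)}$. Every orbit in $B(\mu)$ visits $V$ infinitely
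often, so \eqref{eq.pullback} gives $B(\mu)\subset\overline{W^s(\Orb(p))}$. To finish the proof of (c),
let $x\in W^s(\Orb(p))$ and $\eta>0$. By ($*$), the basin is thick at every point of $\Lambda$.
Hence there are $s>0$ and an open set $U\supset\Orb(p)$ such that $m(B(\mu)\cap\cF^u_s(z))>0$ for all
$z\in U$. Choose $n\ge0$ with $f^nx\in U$ and $s\sigma^{-n}<\eta$. Then
$m(B(\mu)\cap\cF^u_\eta(y))>0$ for every $y$ in the neighborhood $f^{-n}(U)$ of $x$.
By (U3), the basin has positive volume in the ball of radius $2\eta$ around $x$, and so it has a
density point in that ball. Since $\eta$ is arbitrary, $x\in\overline{B_{ess}(\mu)}$.
\end{proof}

By Propositions~\ref{p.local} and~\ref{p.count}, skeletons exist, and the points $p_1,\dots,p_k$ of any
skeleton lie one in each of the minimal laminations $\Lambda_1,\dots,\Lambda_k$. The physical measures
are the $\mu_i=\mu_{\Lambda_i}$, and their supports $\Lambda_i$ are pairwise disjoint.
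Proposition~\ref{p.geometry} gives conclusions (1) and (2), and Theorem~\ref{t.main} is proved.

\begin{thebibliography}{99}

\bibitem{ABC11}
F.~Abdenur, C.~Bonatti, and S.~Crovisier.
Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms.
\emph{Israel J. Math.}, 183:1--60, 2011.

\bibitem{AS67}
D.~V. Anosov and Ya.~G. Sinai.
Some smooth ergodic systems.
\emph{Russian Math. Surveys}, 22(5):103--167, 1967.

\bibitem{BDV05}
C.~Bonatti, L.~J. D\'{\i}az, and M.~Viana.
\emph{Dynamics beyond uniform hyperbolicity}.
Springer, 2005.

\bibitem{BV00}
C.~Bonatti and M.~Viana.
SRB measures for partially hyperbolic systems whose central direction is mostly contracting.
\emph{Israel J. Math.}, 115:157--193, 2000.

\bibitem{Bow75}
R.~Bowen.
\emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}.
Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BR75}
R.~Bowen and D.~Ruelle.
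The ergodic theory of Axiom A flows.
\emph{Invent. Math.}, 29:181--202, 1975.

\bibitem{BP74}
M.~Brin and Ya.~Pesin.
Partially hyperbolic dynamical systems.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 38:170--212, 1974.

\bibitem{CPS20}
S.~Crovisier, R.~Potrie, and M.~Sambarino.
Finiteness of partially hyperbolic attractors with one-dimensional center.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 53:559--588, 2020.

\bibitem{Dol00}
D.~Dolgopyat.
On dynamics of mostly contracting diffeomorphisms.
\emph{Comm. Math. Phys.}, 213:181--201, 2000.

\bibitem{DVY16}
D.~Dolgopyat, M.~Viana, and J.~Yang.
Geometric and measure-theoretical structures of maps with mostly contracting center.
\emph{Comm. Math. Phys.}, 341:991--1014, 2016. arXiv:1410.6308.

\bibitem{GS}
S.~Gan and Y.~Shi.
$C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle.
arXiv:2004.06855.

\bibitem{HPS77}
M.~Hirsch, C.~Pugh, and M.~Shub.
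\emph{Invariant manifolds}.
Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HYY}
Y.~Hua, F.~Yang, and J.~Yang.
New criterion of physical measures for partially hyperbolic diffeomorphisms.
arXiv:1812.03818.

\bibitem{Ka80}
A.~Katok.
Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
\emph{Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem{MC}
Z.~Mi and Y.~Cao.
Statistical stability for diffeomorphisms with mostly expanding and mostly contracting centers.
arXiv:2003.04512.

\bibitem{Pes76}
Ya.~Pesin.
Families of invariant manifolds corresponding to nonzero characteristic exponents.
\emph{Math. USSR Izv.}, 10:1261--1305, 1976.

\bibitem{Pes04}
Ya.~Pesin.
\emph{Lectures on partial hyperbolicity and stable ergodicity}.
European Mathematical Society, 2004.

\bibitem{PS82}
Ya.~Pesin and Ya.~Sinai.
Gibbs measures for partially hyperbolic attractors.
\emph{Ergodic Theory Dynam. Systems}, 2:417--438, 1982.

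\bibitem{VY13}
M.~Viana and J.~Yang.
Physical measures and absolute continuity for one-dimensional center direction.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:845--877, 2013.

\end{thebibliography}

\end{document}
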